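\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\bG}{\mathbf G}
\newcommand{\ba}{\mathbf a}
\newcommand{\tW}{\widetilde W}
\newcommand{\CC}{\mathcal C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{depth}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal Newton Points from One Demazure Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generic Newton point, affine Weyl group, Demazure product, quantum Bruhat graph}
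\subjclass[2020]{20G25, 20F55}

\begin{abstract}
The maximal Newton point in the Iwahori double coset of $ut^\lambda v$ is obtained from $\lambda$ by subtracting a weight in the quantum Bruhat graph, provided that $\lambda$ is far enough from the walls. We give a short proof of this formula for all split groups and all $\lambda$ of depth at least $2$. It is uniform in the Cartan type and does not pass through the superregular case. Apart from Viehmann's description of the maximal Newton point by the Bruhat order, it uses only elementary facts about Coxeter groups. The same computation gives the covering relations below $ut^\lambda v$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Consider a split connected reductive group $\bG$ over a nonarchimedean local field $F$. Write $\breve F$ for the completed maximal unramified extension, $\sigma$ for its Frobenius, and $\breve\CI\subset\bG(\breve F)$ for the standard Iwahori subgroup. For $w$ in the Iwahori--Weyl group $\tW$ and $b\in\bG(\breve F)$, the affine Deligne--Lusztig variety
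\[
X_w(b)=\{g\breve\CI : g^{-1}b\sigma(g)\in\breve\CI w\breve\CI\}
\]
is nonempty exactly when the $\sigma$-conjugacy class of $b$ meets $\breve\CI w\breve\CI$. Among the classes that do so there is a largest one. Its Newton point $\nu_w$ is the \emph{maximal}, or \emph{generic}, Newton point of $w$.

Write $w=ut^\lambda v$, with $\lambda$ dominant and $u,v$ in the finite Weyl group $W$. Let $\dep(\lambda)$ be the least value of a simple root on $\lambda$. Mili\'cevi\'c \cite[Theorem 3.2]{Mil} discovered the formula
\begin{equation}\label{eq:main}
\nu_w=\lambda-\wt(v^{-1},u),
\end{equation}
where $\wt$ is the weight of a shortest path in the quantum Bruhat graph. She proved it for superregular $\lambda$, meaning that the depth exceeds a bound quadratic in the rank. Her proof classifies the cocovers of $w$, follows saturated chains below $w$, and shows that only translations need to be considered.

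Sadhukhan \cite[Theorem A]{Sad} lowered the bound to an explicit number $\Xi\geq4$ that is linear in the rank. His argument reduces to Mili\'cevi\'c's theorem, using downward Demazure products and a type-by-type computation of the weight of the longest element. He and Nie \cite[Proposition 3.1]{HN} extended the formula to the shrunken Weyl chambers. Their deduction is short, but as they point out, it too takes Mili\'cevi\'c's theorem as a black box. Finally, Schremmer determined $\nu_w$ for every $w$, in two ways. The first \cite{Sch22} uses his theory of length functionals and the $\lambda$-invariant of a $\sigma$-conjugacy class. The second \cite[Theorem 5.29]{Sch24} is an application of his general study of Demazure products, which rests on further properties of the quantum Bruhat graph.

\subsection{Main results}
This note gives a direct proof of \eqref{eq:main} that uses none of these results.

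\begin{thmA}[Theorem \ref{thm:newton}]
Let $\bG$ be a split connected reductive group and let $w=ut^\lambda v\in\tW$ with $\dep(\lambda)\geq2$. Then $\nu_w=\lambda-\wt(v^{-1},u)$.
\end{thmA}

This contains \cite[Theorem A]{Sad} and \cite[Theorem 3.2]{Mil}. The constant $2$ is optimal, and the proof applies to all elements of the shrunken Weyl chambers (Remark \ref{rem:shrunken}). As a by-product we recover the second theorem of \cite{Sad}, with the depth bound anticipated in Section 6 of that paper.

\begin{thmB}[Theorem \ref{thm:cover}]
If $\dep(\lambda)\geq2$, the cocovers of $ut^\lambda v$ are given by the edges of the quantum Bruhat graph that end at $u$, together with the edges that start at $v^{-1}$.
\end{thmB}

Both statements are known in this generality, by \cite{HN} and \cite{Sch24} respectively. Our contribution is the proof. We do not discuss the dimension formula for $X(\mu,b)$ in \cite{Sad}.

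\subsection{Strategy}
We keep $\lambda$ fixed and put all the regularity into an auxiliary element $d=ut^\chi$, with $\chi$ very dominant. The Demazure product of $w$ and $d$ has two length-additive factorizations,
\[
w*d=wd'=w'd,\qquad d'\leq d,\quad w'\leq w.
\]
The first shows that $w*d$ lies in the same Weyl chamber as $w$, so that $w*d=dt^\eta$ for some coweight $\eta$. The relation $d'\leq d$ then gives a path from $v^{-1}$ to $u$ of weight $\lambda-\eta$, and the maximality of $w*d$ forces this path to be a shortest one. The second factorization exhibits the translation $w'=t^{u\eta}$ below $w$, so $\nu_w\geq\eta$. Iterating the identity $w*d=dt^\eta$ bounds the powers of every element below $w$, and this gives equality.

Thus we need no classification of the cocovers of $w$, no reduction to translations, and no estimate for the weight function. The quantum Bruhat graph enters only through its definition.

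Several of these ideas have earlier sources. Reading the Newton point from the growth of Demazure powers is due to He \cite{He21}, and Schremmer uses it in \cite{Sch24}. The formula for $w*d$ is a special case of \cite[Proposition 3.3]{HN} and of \cite[Theorem 1.2]{Sch24}. He and Nie derive it from the superregular case of \eqref{eq:main}; we prove it directly and reverse the implication. The correspondence between Bruhat covers and edges is due to Lam and Shimozono \cite[Section 4]{LS}; see also \cite[Appendix A]{INS} and \cite[Section 3.2]{Sch24}. We prove the part of it that we need. By taking chains of longest coset representatives, we avoid having to control regularity along a chain.

\section{Preliminaries}

\subsection{Notation}
Let $T$ be a split maximal torus of $\bG$, and let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots. Let $2\rho$ be the sum of the positive roots and $w_0$ the longest element of $W$. The group $\tW=X_*(T)\rtimes W$ acts on $V=X_*(T)\otimes\mathbb R$, with $t^\mu$ acting as translation by $\mu$. The open dominant chamber is $\CC^+$, and $\breve\CI$ corresponds to the alcove
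\[
\ba=\{p\in V: 0<\pair{\alpha}{p}<1\text{ for all }\alpha\in\Phi^+\}.
\]
For $\beta\in\Phi$ and $k\in\mathbb Z$, the element $t^{k\beta^\vee}s_\beta$ is the reflection in $H_{\beta,k}=\{p:\pair{\beta}{p}=k\}$. The words \emph{hyperplane} and \emph{reflection} always refer to these.

For any $\mu\in X_*(T)$ put $\dep(\mu)=\min_{\alpha\in\Delta}\pair{\alpha}{\mu}$. Thus $\mu$ is dominant if its depth is at least $0$, and regular dominant if its depth is at least $1$. A statement holds \emph{for $\chi\gg0$} if it holds for all $\chi\in X_*(T)$ of sufficiently large depth. For $\nu,\nu'\in V$ we write $\nu\leq\nu'$ if $\nu'-\nu$ is a nonnegative combination of simple coroots.

\subsection{Length and Bruhat order}
The length $\ell(z)$ of $z\in\tW$ counts the hyperplanes separating $\ba$ from $z\ba$. In particular,
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{if $\ell(zz')=\ell(z)+\ell(z')$, then every hyperplane that separates}\\
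\text{$\ba$ from $z\ba$ also separates $\ba$ from $zz'\ba$.}
\end{gathered}
\end{equation}
The Iwahori--Matsumoto formula (see \cite[Section 1.1]{HN}) gives, for $x,y\in W$,
\begin{align}
\ell(t^{x\mu})&=\sum_{\alpha\in\Phi^+}|\pair{\alpha}{\mu}|&&\text{for all }\mu,\label{eq:lentr}\\
\ell(xt^\mu y)&=\ell(x)+\pair{2\rho}{\mu}-\ell(y)&&\text{if }t^\mu y\ba\subset\CC^+.\label{eq:len}
\end{align}
The condition in \eqref{eq:len} holds if $\mu$ is regular dominant, and also if $\mu$ is dominant and $y=1$. We also recall from \cite[Lemma 4.3]{BFP} that
\begin{equation}\label{eq:refl}
\ell(s_\alpha)\leq\pair{2\rho}{\alpha^\vee}-1\qquad(\alpha\in\Phi^+).
\end{equation}
Indeed, $\rho-s_\alpha\rho=\pair{\rho}{\alpha^\vee}\alpha$ is the sum of the $\ell(s_\alpha)$ positive roots that $s_\alpha$ makes negative. Each of them pairs with $\alpha^\vee$ to at least $1$, and $\alpha$ itself pairs to $2$.

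The Bruhat order is generated by the relations $z<zr$, where $r$ is a reflection and $\ell(z)<\ell(zr)$. One has $rz<z$ exactly when the hyperplane of $r$ separates $\ba$ from $z\ba$. We write $z\lessdot z'$, and call $z$ a \emph{cocover} of $z'$, if $z<z'$ and $\ell(z')=\ell(z)+1$. The reflections generate a Coxeter group, and $\tW$ is its semidirect product with the group of elements of length zero. Multiplication by these preserves length and order, so the usual properties of the Bruhat order hold in $\tW$.

Let $\CM$ be the set of $z\in\tW$ that are longest in their coset $zW$.

\begin{lemma}[{Chain property, \cite[Theorem 2.5.5]{BB}}]\label{lem:chain}
If $z,z'\in\CM$ and $z\leq z'$, there is a chain $z=z_0\lessdot z_1\lessdot\dots\lessdot z_n=z'$ with all $z_i\in\CM$.
\end{lemma}

The reference states this for shortest coset representatives in any Coxeter group. Right multiplication by $w_0$ is an order isomorphism from these onto $\CM$, and it adds $\ell(w_0)$ to every length.

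\subsection{Newton points}
Let $z\in\tW$ and let $n$ be a positive multiple of $|W|$. Then $z^n=t^\xi$ is a translation, and the Newton point $\nu(z)$ is the dominant $W$-conjugate of $\xi/n$. The following general result, which is also the starting point of \cite{Mil} and \cite{Sad}, is all that we use about $\bG(\breve F)$.

\begin{theorem}[{Viehmann \cite[Corollary 5.6]{Vie}; see also \cite[Proposition 2.1]{He21}}]\label{thm:vie}
For every $w\in\tW$, the point $\nu_w$ is the largest element of $\{\nu(z):z\leq w\}$.
\end{theorem}

\subsection{Demazure product}
The next lemma is standard; see \cite[Lemma 1]{He09}.

\begin{lemma}\label{lem:dem}
For $w,d\in\tW$, the set $\{ze: z\leq w,\ e\leq d\}$ has a largest element $w*d$. There are $w'\leq w$ and $d'\leq d$ such that
\[
w*d=wd'=w'd,\qquad \ell(w*d)=\ell(w)+\ell(d')=\ell(w')+\ell(d).
\]
\end{lemma}

\begin{proof}
We construct $w*d$ and $d'$ by induction on $\ell(d)$, the case $\ell(d)=0$ being clear. Write $d=d_1s$ with $s$ a simple affine reflection and $d_1<d$, and let $c=w*d_1=wd_1'$. The elements below $d$ are those of the form $e$ or $es$ with $e\leq d_1$. By the lifting property \cite[Proposition 2.2.7]{BB}, the larger of $c$ and $cs$ is the required maximum. Accordingly we take $d'=d_1'$ or $d'=d_1's$. The same induction on $\ell(w)$ gives $w'$.
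\end{proof}

\subsection{Quantum Bruhat graph}
The quantum Bruhat graph \cite{BFP} has vertex set $W$. For $x\in W$, $\alpha\in\Phi^+$ and $m\in\{0,1\}$, it has an edge $x\to xs_\alpha$ of weight $m\alpha^\vee$ when
\begin{equation}\label{eq:edge}
\ell(xs_\alpha)-\ell(x)+m\pair{2\rho}{\alpha^\vee}=1.
\end{equation}
Paths are directed, and weights add along a path. Any two vertices are joined by a path, because $x\to xs_\alpha$ is always an edge for $\alpha\in\Delta$. We write $\wt(x,y)$ for the weight of a shortest path from $x$ to $y$; it does not depend on the path chosen \cite[Lemma 1]{Pos}.

By \eqref{eq:edge}, a path from $x$ to $y$ of weight $\gamma$ has exactly
\begin{equation}\label{eq:count}
\ell(y)-\ell(x)+\pair{2\rho}{\gamma}
\end{equation}
edges. So the shortest paths are those for which $\pair{2\rho}{\gamma}$ is least.

\section{Bruhat chains and paths}

\begin{lemma}\label{lem:edge}
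Let $x,y\in W$ and let $\mu,\mu'$ be dominant. Then $xt^\mu\lessdot yt^{\mu'}$ if and only if there is an edge $x\to y$ of weight $\mu'-\mu$.
\end{lemma}

\begin{proof}
The products of $xt^\mu$ with reflections are the elements $xs_\alpha t^{\mu+m\alpha^\vee}$, where $\alpha\in\Phi^+$ and $m\in\mathbb Z$. If $yt^{\mu'}$ has this form, then $\ell(yt^{\mu'})-\ell(xt^\mu)$ is the left side of \eqref{eq:edge}, by \eqref{eq:len}. It remains to see that \eqref{eq:edge} forces $m\in\{0,1\}$. With $h=\pair{2\rho}{\alpha^\vee}$, it gives $|mh-1|\leq\ell(s_\alpha)\leq h-1$ by \eqref{eq:refl}. Hence $-h<mh\leq h$.
\end{proof}

\begin{corollary}\label{cor:path}
Let $x,y\in W$.
\begin{enumerate}
\item If $\mu,\mu'$ are regular dominant and $xt^\mu\leq yt^{\mu'}$, then there is a path from $x$ to $y$ of weight $\mu'-\mu$.
\item If there is a path from $x$ to $y$ of weight $\gamma$, then $xt^{\chi-\gamma}\leq yt^\chi$ for $\chi\gg0$.
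\end{enumerate}
\end{corollary}

\begin{proof}
(1) An element $z\in Wt^\xi$ lies in $\CM$ if and only if $z^{-1}\ba\subset-\CC^+$. The closure of $z^{-1}\ba$ contains $-\xi$. So $z\in\CM$ whenever $\xi$ is regular dominant, and $\xi$ is dominant whenever $z\in\CM$. Hence Lemma \ref{lem:chain} joins $xt^\mu$ to $yt^{\mu'}$ by a chain in $\CM$, and Lemma \ref{lem:edge} turns each of its steps into an edge. The weights add up to $\mu'-\mu$.

(2) Let $x=x_0\to\dots\to x_n=y$ be the path, and let $\gamma_i$ be the weight of its part from $x_i$ to $y$. Once all the $\chi-\gamma_i$ are dominant, the elements $x_it^{\chi-\gamma_i}$ form an increasing chain by Lemma \ref{lem:edge}.
\end{proof}

\section{Formula for the maximal Newton point}

From now on, $w=ut^\lambda v$ with $u,v\in W$ and $\dep(\lambda)\geq2$.

\begin{theorem}\label{thm:newton}
We have $\nu_w=\lambda-\wt(v^{-1},u)$.
\end{theorem}

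\subsection{Computing a Demazure product}

\begin{proposition}\label{prop:dem}
Let $x\in W$ and $\gamma=\wt(v^{-1},x)$. Then $w*(xt^\chi)=ut^{\chi+\lambda-\gamma}$ for $\chi\gg0$.
\end{proposition}

\begin{proof}
Put $d=xt^\chi$ and write $w*d=wd'=w'd$ as in Lemma \ref{lem:dem}. Define $y\in W$ and $\eta\in X_*(T)$ by $w'x=yt^\eta$, so that
\[
w*d=yt^{\chi+\eta}.
\]
Only finitely many elements lie below $w$, so $\eta$ stays in a finite set as $\chi$ varies. We may therefore assume that $\chi$, $\chi+\eta$, $\chi+\eta-\lambda$ and $\chi+\lambda-\gamma$ are all regular dominant.

\smallskip
\emph{Step 1: $y=u$.} Let $\alpha\in\Phi^+$ and $p\in\ba$. Every root takes values in $(-1,1)$ on $\ba$, and $\pair{\alpha}{\lambda}\geq2$. Hence
\begin{equation}\label{eq:wall}
\pair{u\alpha}{p}<1<\pair{\alpha}{\lambda}+\pair{v^{-1}\alpha}{p}=\pair{u\alpha}{wp}.
\end{equation}
Thus $H_{u\alpha,1}$ separates $\ba$ from $w\ba$. By \eqref{eq:sep} it also separates $\ba$ from $wd'\ba$, so $u\alpha$ is positive on $wd'\ba$. As $\alpha$ was arbitrary, $wd'\ba\subset u\CC^+$. But $wd'\ba=yt^{\chi+\eta}\ba\subset y\CC^+$, so $y=u$.

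\smallskip
\emph{Step 2: $\eta=\lambda-\gamma$.} By Step 1, the relation $d'\leq d$ reads
\[
v^{-1}t^{\chi+\eta-\lambda}\leq xt^\chi .
\]
Corollary \ref{cor:path}(1) gives a path from $v^{-1}$ to $x$ of weight $\lambda-\eta$. Since $\gamma$ is the weight of a shortest path, \eqref{eq:count} yields
\begin{equation}\label{eq:short}
\pair{2\rho}{\eta}\leq\pair{2\rho}{\lambda-\gamma}.
\end{equation}
On the other hand, $v^{-1}t^{\chi-\gamma}\leq d$ for $\chi\gg0$ by Corollary \ref{cor:path}(2). Therefore
\[
ut^{\chi+\lambda-\gamma}=w\cdot v^{-1}t^{\chi-\gamma}\leq w*d=ut^{\chi+\eta}.
\]
By \eqref{eq:len} and \eqref{eq:short}, the left side is at least as long as the right side. So the two are equal.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:newton}]
Put $\eta=\lambda-\wt(v^{-1},u)$. By Proposition \ref{prop:dem}, there is $N\geq0$ such that
\begin{equation}\label{eq:eigen}
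w*(ut^\chi)=ut^{\chi+\eta}\qquad\text{whenever }\dep(\chi)\geq N.
\end{equation}
Fix such a $\chi$ with $\chi+\eta$ dominant, and let $d=ut^\chi$.

The element $w'$ of Lemma \ref{lem:dem} is $(w*d)d^{-1}=t^{u\eta}$. So $t^{u\eta}\leq w$, and \eqref{eq:lentr} and \eqref{eq:len} give
\[
\sum_{\alpha\in\Phi^+}|\pair{\alpha}{\eta}|=\ell(t^{u\eta})=\ell(w*d)-\ell(d)=\sum_{\alpha\in\Phi^+}\pair{\alpha}{\eta}.
\]
Hence $\eta$ is dominant, and $\nu_w\geq\nu(t^{u\eta})=\eta$ by Theorem \ref{thm:vie}.

By the same theorem, there is $z\leq w$ with $\nu(z)=\nu_w$. We claim that $z^nd\leq ut^{\chi+n\eta}$ for all $n\geq0$. This is clear for $n=0$. Since $\eta$ is dominant, \eqref{eq:eigen} applies to $\chi+n\eta$, and the claim for $n$ gives
\[
z\cdot z^nd\leq w*(ut^{\chi+n\eta})=ut^{\chi+(n+1)\eta}.
\]
This proves the claim. For $n$ divisible by $|W|$ we obtain
\[
n\pair{2\rho}{\nu_w}=\ell(z^n)\leq\ell(z^nd)+\ell(d)\leq n\pair{2\rho}{\eta}+2\ell(d).
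\]
Letting $n\to\infty$, we find $\pair{2\rho}{\nu_w-\eta}\leq0$. Since $\nu_w-\eta$ is a nonnegative combination of simple coroots, it is zero.
\end{proof}

\begin{remark}\label{rem:shrunken}
The depth of $\lambda$ was used only in \eqref{eq:wall}. Suppose instead that $w=ut^\lambda v$ lies in the shrunken Weyl chamber of $u$. This means that $w\ba\subset u\CC^+$ and that, for each $\alpha\in\Phi^+$, some $H_{u\alpha,k}$ separates $\ba$ from $w\ba$. Then $k\geq0$ and $u\alpha>k$ on $w\ba$, so Step 1 works with $H_{u\alpha,k}$ in place of $H_{u\alpha,1}$. The rest of the proof is unchanged, and we recover the split case of \cite[Proposition 3.1]{HN}.

Depth $1$ alone is not enough. In $\mathrm{PGL}_2$, take $\lambda=\alpha^\vee/2$ and $w=t^\lambda s_\alpha$. Then $\ell(w)=0$ and $\nu_w=0$, whereas $\lambda-\wt(s_\alpha,1)=-\lambda$.
\end{remark}

\section{Covering relations in the affine Weyl group}

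Proposition \ref{prop:dem} also determines the cocovers of $w$. We still assume that $\dep(\lambda)\geq2$.

\begin{theorem}\label{thm:cover}
The cocovers of $w=ut^\lambda v$ are exactly the following elements, where $\alpha\in\Phi^+$ and $m\in\{0,1\}$:
\begin{enumerate}
\item $us_\alpha t^{\lambda-m\alpha^\vee}v$, for each edge $us_\alpha\to u$ of weight $m\alpha^\vee$;
\item $ut^{\lambda-m\alpha^\vee}s_\alpha v$, for each edge $v^{-1}\to v^{-1}s_\alpha$ of weight $m\alpha^\vee$.
\end{enumerate}
\end{theorem}

Separating the two values of $m$ gives the four cases of \cite[Theorem B]{Sad}.

\begin{proof}
Let $z\lessdot w$. Write $z=xt^\mu y$ with $x,y\in W$ and $t^\mu y\ba\subset\CC^+$. Choose a shortest path $P$ from $v^{-1}$ to $y^{-1}$, and let $\gamma$ be its weight. For $\chi\gg0$, Proposition \ref{prop:dem} gives
\[
xt^{\chi+\mu}=z\cdot y^{-1}t^\chi\leq w*(y^{-1}t^\chi)=ut^{\chi+\lambda-\gamma}.
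\]
By Corollary \ref{cor:path}(1), there is a path $Q$ from $x$ to $u$ of weight $\lambda-\gamma-\mu$. By \eqref{eq:count} and \eqref{eq:len}, the total number of edges in $P$ and $Q$ is
\[
\ell(y)-\ell(v)+\ell(u)-\ell(x)+\pair{2\rho}{\lambda-\mu}=\ell(w)-\ell(z)=1.
\]
If this edge lies in $Q$, then $z$ is as in (1). If it lies in $P$, then $z$ is as in (2).

For the converse, note that $xt^\mu y\cdot y^{-1}t^\chi=xt^{\chi+\mu}$. Taking $\chi\gg0$, we get
\[
\ell(xt^\mu y)\geq\ell(x)+\pair{2\rho}{\mu}-\ell(y)\qquad\text{for all }x,y\in W,\ \mu\in X_*(T).
\]
If $z$ is as in (1) or (2), this and \eqref{eq:edge} give $\ell(z)\geq\ell(w)-1$. So it suffices to show that $z<w$. We have $z=t^{ku\alpha^\vee}s_{u\alpha}w$, with $k=m$ in case (1) and $k=\pair{\alpha}{\lambda}-m$ in case (2). Thus we need $H_{u\alpha,k}$ to separate $\ba$ from $w\ba$, which follows from the inequalities
\[
\pair{u\alpha}{p}<k<\pair{\alpha}{\lambda}+\pair{v^{-1}\alpha}{p}\qquad(p\in\ba).
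\]
If $m=1$, these hold because $1\leq k\leq\pair{\alpha}{\lambda}-1$. If $m=0$, they hold because \eqref{eq:edge} makes $u\alpha$ negative in case (1) and $v^{-1}\alpha$ positive in case (2).
\end{proof}

\begin{thebibliography}{Sch24}

\bibitem[BB]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[BFP]{BFP}
F.~Brenti, S.~Fomin and A.~Postnikov, \emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Int. Math. Res. Not. (1999), no.~8, 419--441.

\bibitem[He09]{He09}
X.~He, \emph{A subalgebra of $0$-Hecke algebra}, J. Algebra \textbf{322} (2009), 4030--4039.

\bibitem[He21]{He21}
X.~He, \emph{Affine Deligne--Lusztig varieties associated with generic Newton points}, arXiv:2107.14461.

\bibitem[HN]{HN}
X.~He and S.~Nie, \emph{Demazure product of the affine Weyl groups}, arXiv:2112.06376.

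\bibitem[INS]{INS}
M.~Ishii, S.~Naito and D.~Sagaki, \emph{Semi-infinite Lakshmibai--Seshadri path model for level-zero extremal weight modules over quantum affine algebras}, Adv. Math. \textbf{290} (2016), 967--1009.

\bibitem[LS]{LS}
T.~Lam and M.~Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. \textbf{204} (2010), 49--90.

\bibitem[Mil]{Mil}
E.~Mili\'cevi\'c, \emph{Maximal Newton points and the quantum Bruhat graph}, Michigan Math. J. \textbf{70} (2021), 451--502.

\bibitem[Pos]{Pos}
A.~Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. \textbf{133} (2005), 699--709.

\bibitem[Sad]{Sad}
A.~Sadhukhan, \emph{Affine Deligne--Lusztig varieties and quantum Bruhat graph}, arXiv:2110.02172.

\bibitem[Sch22]{Sch22}
F.~Schremmer, \emph{Generic Newton points and cordial elements}, arXiv:2205.02039.

\bibitem[Sch24]{Sch24}
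F.~Schremmer, \emph{Affine Bruhat order and Demazure products}, Forum Math. Sigma \textbf{12} (2024); arXiv:2205.02633.

\bibitem[Vie]{Vie}
E.~Viehmann, \emph{Truncations of level $1$ of elements in the loop group of a reductive group}, Ann. of Math. (2) \textbf{179} (2014), 1009--1040.

\end{thebibliography}

\end{document}
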